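\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand\bR{\mathbb{R}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fe{\mathfrak{e}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fv{\mathfrak{v}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cP{\mathcal{P}}
\newcommand\sP{\mathsf{P}}
\newcommand\sQ{\mathsf{Q}}
\newcommand\sD{\mathsf{D}}
\newcommand\sd{\mathsf{d}}
\newcommand\ad{\operatorname{ad}}
\newcommand\lx{\langle x\rangle}

\begin{document}

\title[Finite-dimensional filters]{Finite-dimensional filters for nondegenerate diffusions with growing coefficients: a converse to the Kalman-Bucy theory}
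\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the partially observable, uniformly nondegenerate diffusions with smooth coefficients and at most linearly growing drifts whose filters are finite dimensional. The diffusion matrix is variable, the noises may be correlated, and the coefficients may depend on the observation. We measure a filter by the Hausdorff dimension of its law for small times. For a $d$-dimensional signal and generic initial data this dimension is either infinite or at most $2d^{2}+3d$. The bound is attained only by equations of conditionally Gaussian form, up to a change of variables and gauge. If the coefficients do not depend on the observation, the bound is $2d$, and we find all finite-dimensional estimation algebras and the corresponding filters. In this class of models that solves Brockett's classification problem in every dimension and rank.
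\end{abstract}

\maketitle

\section{Introduction}

We study the filtering problem for the system
\begin{equation}\label{model}
\begin{split}
dx_{t}&=b(x_{t},y_{t})\,dt+\rho(x_{t},y_{t})\,d\hat w_{t}+\sigma(x_{t},y_{t})\,d\tilde w_{t},\\
dy_{t}&=h(x_{t},y_{t})\,dt+d\tilde w_{t},
\end{split}
\end{equation}
with signal $x_{t}\in\bR^{d}$ and observation $y_{t}\in\bR^{m}$. Here $\rho$ and $\sigma$ are bounded, $\rho\rho^{*}$ is uniformly nondegenerate, and $b$ and $h$ may grow linearly. The question is when the conditional law $\pi_{t}$ of $x_{t}$ given $y_{s}$, $s\le t$, is determined by finitely many statistics.

This is so for the Kalman-Bucy filter and for the conditionally Gaussian filters of Liptser and Shiryaev \cite{LS}. Krylov \cite{Kr} brought these filters, with cross terms and non-Gaussian initial data, into the $W^{1}_{p}$-theory of SPDEs. He divides the solution of Zakai's equation by a Gaussian solution, and points out that a shift of $x$ then removes the stochastic part. We want to know how far from the linear case a finite-dimensional reduction can exist. Our answer has three parts.

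First, the filter is finite dimensional, in a sense requiring neither a recursion nor any smoothness of the statistics, if and only if the Lie algebras generated by the operators in Zakai's equation are finite dimensional. In that case these algebras contain no operator of order above two, and at most $2d^{2}+3d$ statistics are needed besides $y_{t}$ (Theorem \ref{main}).

Second, if that many are needed, or if the algebra has maximal rank, then a change of variables and gauge brings the equation to conditionally Gaussian form (Theorem \ref{rigid}).

Third, if the coefficients do not depend on $y$, every finite-dimensional filter is obtained from a nonrandom measure by an isometric shift and an exponential tilt. These are governed by at most $2d$ linear equations (Theorem \ref{auto}).

The Lie algebras in question, called estimation algebras, were introduced by Brockett and Clark \cite{BC} and Mitter \cite{Mi}. The problem of classifying the finite-dimensional ones is due to Brockett \cite{Br}, and the assertion that they contain only operators of order at most two is known as L\'evine's conjecture (cf.\ \cite{Le}). The closest earlier results are of three kinds.

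(i) Most of the classification theory concerns $\rho\rho^{*}=I$, $\sigma=0$, and coefficients independent of $y$. The algebras of maximal rank are classified in \cite{Ya}, \cite{YH}; they include those of Bene\v s's filters \cite{Be}. Under growth restrictions on the drift, Wong \cite{Wo} proved that $h$ is affine and the algebra is solvable. For nonmaximal rank see \cite{SY}, \cite{JY}, and the recent preprint \cite{New}.

(ii) Variable diffusion matrices and correlated noises appear in the work of Cohen de Lara \cite{Co}. He derived restrictions on the algebra from regularity of the filter in the initial law, and constructed filters by the Wei-Norman and invariance group methods. Our explicit formulas are of this type, and the point here is that they exhaust all possibilities. Nonexistence on closed manifolds is studied in \cite{KSY}.

(iii) Lie algebraic obstructions to finite-dimensional filters are found in \cite{HMS}, \cite{CM}, and, by means of Malliavin calculus, in \cite{OP}. Theorem \ref{rank} develops the idea of \cite{OP}.

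The main new step is Lemma \ref{growth}. Commuting with an elliptic operator $A$ usually raises either the order of an operator or the growth of its coefficients. If the repeated commutators span a finite-dimensional space, however, their symbols satisfy a linear system with constant coefficients along the Hamiltonian flow of the \emph{full} symbol of $A$, up to a smaller error. Conservation of energy controls this flow for a unit of time, and it follows that neither the order nor the growth can increase. No brackets have to be computed, and for this reason the dimension, the rank, and the variable coefficients cause no difficulty.

The results have the following limits. Linear growth is essential to the method, so the theorems of \cite{Ya}, \cite{YH}, which need no growth condition, are not special cases of ours. Unlike \cite{Kr}, we have no explicit dependence on $t$, and the observation noise has constant intensity. When the coefficients depend on $y$, our formula for the filter is local in time, and for nonmaximal rank the normal form is only partial.

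Section \ref{setting} fixes the notation and Section \ref{results} states the results. The algebraic theorem is proved in Section \ref{secalg} and the lower bound for the dimension in Section \ref{secrank}. We construct the filters in Section \ref{secfilter} and complete the proofs in Section \ref{secend}.

\section{General setting}\label{setting}

We write $z=(x,y)$, $D_{i}=\partial/\partial x^{i}$, $\partial_{k}=\partial/\partial y^{k}$, and $\lx=(1+|x|^{2})^{1/2}$. Repeated indices are summed, and $N$ denotes various constants. In \eqref{model} the Wiener processes $\hat w$, $\tilde w$ and the variable $x_{0}$ are independent, and $y_{0}$ is nonrandom. The law $\pi_{0}$ of $x_{0}$ belongs to the set $\cP$ of probability measures with $\int e^{|x|^{2}}\pi_{0}(dx)<\infty$. The absolutely continuous elements of $\cP$ form a complete metric space $\cD$ under the norm of $L_{1}(e^{|x|^{2}}dx)$.

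The following is assumed throughout.

\begin{assumption}\label{asm}
(i) The functions $\rho$, $\sigma$ and each of their derivatives are bounded, and $a:=\frac12\rho\rho^{*}$ is uniformly positive definite.

(ii) The functions $b$, $h$ and each of their derivatives are bounded by a constant times $1+|z|$.
\end{assumption}

Introduce
$$
L=(a^{ij}+\tfrac12\sigma^{ik}\sigma^{jk})D_{ij}+b^{i}D_{i},\qquad
\Lambda^{k}=\sigma^{ik}D_{i}+h^{k},
$$
$$
A=L-\tfrac12\Lambda^{k}\Lambda^{k}-\tfrac12(\partial_{k}\Lambda^{k}),\qquad X_{k}=\partial_{k}+\Lambda^{k},
$$
where in $(\partial_{k}\Lambda^{k})$ only the coefficients are differentiated. The principal part of $A$ is $a^{ij}D_{ij}$.

Let $\cE$ be the Lie algebra generated by $A,X_{1},\dots,X_{m}$. The elements of $[\cE,\cE]$ contain no differentiation in $y$, so we can freeze $y$ in them. The \emph{estimation algebras} at $y$ are
$$
\fh_{y}=\bR+\{Y(y):Y\in[\cE,\cE]\},\qquad \fg_{y}=\fh_{y}+\bR A(y).
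$$
Linear independence of operators can be detected on finitely many values of their coefficients. Hence $\dim\fg_{y}$ is lower semicontinuous in $y$. We call $y_{0}$ \emph{regular} if $\dim\fg_{y}$ is finite and constant near $y_{0}$.

On pairs consisting of a point of $\bR^{m}$ and a probability measure on $\bR^{d}$ we use the distance
$$
|y-y'|+\sup\{|\pi(\phi)-\pi'(\phi)|:\phi\in C_{0}^{\infty},\ \|\phi\|_{C^{2}}\le1\}.
$$

\begin{definition}
The \emph{dimension of the filter} $\sd(\pi_{0},y_{0})\in[0,\infty]$ is the infimum of all $n\ge0$ for which there are times $t_{j}\downarrow0$ and Borel sets $\Gamma_{j}$ of Hausdorff dimension at most $m+n$ such that
$$
\inf_{j}\sP\big((y_{t_{j}},\pi_{t_{j}})\in\Gamma_{j}\big)>0.
$$
\end{definition}

If $\pi_{t}=\Phi_{t}(y_{t},\eta_{t})$ with arbitrary random vectors $\eta_{t}\in\bR^{n}$ and locally Lipschitz maps $\Phi_{t}$, then $\sd\le n$. If the $\Phi_{t}$ are only H\"older continuous with a fixed exponent, $\sd$ is still finite.

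We use the reference probability $\sQ$, under which $x_{0}$, $\hat w$, and the Wiener process $y-y_{0}$ are independent and
$$
dx_{t}=(b-\sigma h)\,dt+\rho\,d\hat w_{t}+\sigma\,dy_{t},\qquad dZ_{t}=Z_{t}h^{k}(z_{t})\,dy^{k}_{t},\quad Z_{0}=1.
$$
Neither this system nor \eqref{model} explodes. Therefore $Z$ is a martingale, and $d\sP=Z_{t}\,d\sQ$ gives the model \eqref{model} on $[0,t]$ (see \cite{LS} and Section 8 of \cite{Kr}). Let $\bar\pi_{t}(\phi)$ be the result of integrating $Z_{t}\phi(x_{t})$ with respect to $(x_{0},\hat w)$. Then $\pi_{t}=\bar\pi_{t}/\bar\pi_{t}(1)$. Under either measure, Gronwall's inequality gives
\begin{equation}\label{tail}
\sup_{s\le t}|z_{s}|\le N(t)\big(1+|z_{0}|+\sup_{s\le t}|M_{s}|\big),
\end{equation}
where $M$ is a martingale with bounded quadratic variation on $[0,t]$. The last supremum thus has Gaussian tails.

Next we introduce classes of differential operators on $\bR^{d}$.

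\begin{definition}
For $\mu\ge0$, let $S^{\mu}$ be the set of real operators $\sum_{|\beta|\le\mu}c_{\beta}(x)D^{\beta}$ such that
\begin{equation}\label{class}
|D^{\alpha}c_{\beta}(x)|\le N_{\alpha}\lx^{\mu-|\beta|}
\end{equation}
for all $\alpha,\beta$. Set $S=\bigcup_{\mu}S^{\mu}$. Let $B^{\mu}$ be the set of operators in $S$ of order at most $\mu$ that satisfy \eqref{class} for $\alpha=0$.
\end{definition}

Leibniz's rule gives $[S^{\mu},S^{\nu}]\subset S^{\mu+\nu-1}$ for $\mu+\nu\ge1$. Also $\Lambda^{k}(y)\in S^{1}$ and $A(y)\in S^{2}$, and the same holds for all their derivatives in $y$.

\begin{remark}\label{gen}
The algebra $\fg_{y}$ is generated by elements of $S^{2}$. Indeed, apply the maps $\ad X_{k}=[X_{k},\cdot\,]$ any number of times to $A$ and to the $[X_{i},X_{j}]$. The results lie in $S^{2}$ for each $y$. The Lie algebra $\cE_{1}$ that they generate is stable under $\ad X_{k}$. Hence $\cE=\operatorname{span}(X_{k})\oplus\cE_{1}$ and $\cE_{1}=\bR A+[\cE,\cE]$.
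\end{remark}

An operator is \emph{affine} in variables $\xi$ if it is a linear combination of $1$, $\xi^{i}$, $\partial/\partial\xi^{i}$. It is \emph{quadratic} if it is a sum of products of two affine operators. A \emph{change of variables and gauge} is conjugation by a map $\phi\mapsto\psi\cdot(\phi\circ\Phi)$, where $\Phi$ is a diffeomorphism and $\psi>0$ is smooth.

\section{Main results}\label{results}

\begin{theorem}\label{main}
The following are equivalent.

(a) For each $y$ in a dense set, $\sup_{x}\sd(\delta_{x},y)<\infty$.

(b) For each $y$ in a dense set, $\sd(\pi_{0},y)<\infty$ for all $\pi_{0}$ in a nonmeager subset of $\cD$.

(c) All the algebras $\fg_{y}$ are finite dimensional.

(d) For all $y$, the operators in $\fg_{y}$ have order at most two and $\dim\fg_{y}\le2d^{2}+3d+1$.

(e) For all $y$ in a dense open set and all $\pi_{0}\in\cP$, we have $\sd(\pi_{0},y)\le2d^{2}+3d$.
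\end{theorem}

For an elliptic operator $P$ we denote by $e^{P}\phi$ the value at time $1$ of the solution of $\partial_{s}v=Pv$, $v_{0}=\phi$; see Lemma \ref{rep}.

\begin{theorem}\label{rigid}
Let $y_{0}$ be regular.

(i) There are operators $U_{y}\phi=\psi_{y}\cdot(\phi\circ\Phi_{y})$, smooth in $y$ near $y_{0}$, a stopping time $\tau>0$, and a $\fg_{y_{0}}$-valued process $P_{t}$ with the following properties. The pair $(y_{t},P_{t})$ solves a stochastic differential equation driven by $y$. For every $\pi_{0}\in\cP$ and $t>0$, almost surely on $\{t<\tau\}$ the operator $P_{t}$ is elliptic and
\begin{equation}\label{local}
\bar\pi_{t}(\phi)=\pi_{0}(e^{P_{t}}U_{y_{t}}\phi),\qquad\phi\in C_{0}^{\infty}.
\end{equation}
Moreover, $\sd(\pi_{0},y_{0})\le\dim\fg_{y_{0}}-1$.

(ii) Suppose that $\fg_{y_{0}}$ contains $d$ functions of at most linear growth that are linearly independent modulo constants. This is necessarily so if $\sd(\pi_{0},y_{0})=2d^{2}+3d$ for some $\pi_{0}$. Then for $y$ near $y_{0}$ there is a change of variables and gauge on all of $\bR^{d}$, smooth in $y$, which turns $A$ into a quadratic operator and each $X_{k}$ into $\partial_{k}$ plus an affine operator, with coefficients depending on $y$.
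\end{theorem}

The operators in (ii) are those of the conditionally Gaussian model of \cite{Kr}, except that the quadratic potential is arbitrary, as it is in Bene\v s's filter.

Now let the coefficients be independent of $y$. Then so are $\fh=\fh_{y}$ and $\fg=\fg_{y}$. The algebra $\fe=\fg+\operatorname{span}(\Lambda^{k})$ is generated by $1,A,\Lambda^{1},\dots,\Lambda^{m}$. Up to taking adjoints and adding the constants, it is the classical estimation algebra.

\begin{theorem}\label{auto}
If the coefficients are independent of $y$, then (a)--(e) are equivalent to

(f) $\fe=\fn\oplus\bR A$, where $\fn\subset B^{1}$ contains $1,\Lambda^{1},\dots,\Lambda^{m}$ and
$$
[\fn,\fn]\subset\bR,\qquad[A,\fn]\subset\fn,\qquad\dim\fn\le2d+1.
$$

In this case let $p_{t}=\pi_{0}e^{tA}$ be the nonrandom measure given by the Feynman-Kac formula, and let $Y_{t}\in\fn$ solve
\begin{equation}\label{KB}
dY_{t}=(\Lambda^{k}+\tfrac12[Y_{t},\Lambda^{k}])\,dy^{k}_{t}-[A,Y_{t}]\,dt,\qquad Y_{0}=0.
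\end{equation}
Then for every $\pi_{0}\in\cP$ and every $t\ge0$, almost surely
\begin{equation}\label{global}
\bar\pi_{t}(\phi)=p_{t}(e^{Y_{t}}\phi),\qquad\phi\in C_{0}^{\infty}.
\end{equation}
Furthermore, $\sd(\pi_{0},y)\le\dim\fh-1\le2d$, and the first inequality is an equality for $\pi_{0}$ in a residual subset of $\cD$.
\end{theorem}

Here, if $Y=K^{i}D_{i}+q$ and $\Phi_{s}$ is the flow of $K$, then
$$
e^{Y}\phi(x)=\phi(\Phi_{1}(x))\exp\int_{0}^{1}q(\Phi_{s}(x))\,ds.
$$
The normal form of $A$ and $\Lambda^{k}$ is obtained by applying part (iv) of the next theorem to $\fe$. That theorem does not mention filtering.

\begin{theorem}\label{alg}
Let $\fg\ni1$ be a finite-dimensional Lie algebra generated by operators from $S^{2}$. Suppose that one of them, $A=a^{ij}D_{ij}+\dots$, is uniformly elliptic. Give $\bR^{d}$ the Riemannian metric $a^{-1}$.

(i) We have $\fg\subset B^{2}$. In particular, all elements of $\fg$ have order at most two.

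(ii) The space $\fn=\fg\cap B^{1}$ is an ideal and $[\fn,\fn]\subset\bR$. Its first-order parts are commuting Killing fields. If they form a space of dimension $r$, and the functions in $\fn$ form a space of dimension $l+1$, then $l\le r\le d$.

(iii) We have $\dim\fg\le2d^{2}+3d+1$, and equality implies $l=d$.

(iv) Near each point of a dense open set there is a change of variables $x\to(\xi,\eta)\in\bR^{r}\times\bR^{d-r}$ and gauge after which $\fn$ is spanned by
\begin{equation}\label{normal}
1,\qquad\xi^{i}\quad(i\le l),\qquad\partial/\partial\xi^{k}+\tfrac12\omega_{jk}\xi^{j}\quad(k\le r),
\end{equation}
where $\omega$ is constant and skew-symmetric. Every element of $\fg$ is then a quadratic operator in $\xi$ plus an operator commuting with $\fn$. If $l=d$, the change is global, $\fn$ becomes the space of all affine operators, and all elements of $\fg$ become quadratic.
\end{theorem}

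\begin{remark}
The operators commuting with \eqref{normal} are the polynomials in $\partial/\partial\eta$ and $\partial/\partial\xi^{k}-\frac12\omega_{jk}\xi^{j}$, $l<k\le r$, with coefficients depending only on $\eta$. This term cannot be avoided. For instance, the system
$$
dx^{1}=d\hat w^{1},\quad dx^{2}=(2+\sin x^{3})\,d\hat w^{2}+d\tilde w,\quad dx^{3}=d\hat w^{3},\quad dy=x^{1}dt+d\tilde w
$$
satisfies (f) with $\fn=\operatorname{span}(1,x^{1},D_{1},D_{2})$, and its metric is not flat.
\end{remark}

Our last result connects the algebra with the filter. We write $\pi_{0}Y$ for the distribution $\phi\mapsto\pi_{0}(Y\phi)$.

\begin{theorem}\label{rank}
For all $y$ and $\pi_{0}\in\cP$ we have $\sd(\pi_{0},y)\ge\dim\pi_{0}\fh_{y}-1$. For each $y$, the equality $\dim\pi_{0}\fh_{y}=\dim\fh_{y}$ holds for all $\pi_{0}$ in a residual subset of $\cD$.
\end{theorem}

\begin{remark}
Both bounds are attained. Let $m=d$, $\sigma=0$, and $h=x$. For $\rho=I$ and $b=0$ we have $\dim\fh=2d+1$.

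Now let $a=a(y)$ and $b=\beta(y)x$. Suppose that the first derivatives of $(a,\beta)$ vanish at $0$ and that the higher ones span all pairs of a symmetric and an arbitrary matrix. Modulo affine operators, $\fh_{0}$ contains all $D_{ij}$ and $x^{i}D_{j}$. Commuting the latter with $A$ gives all $x^{i}x^{j}$. In addition $\fh_{0}$ contains the nonconstant affine operator $[X_{1},A](0)$, and hence all affine operators. Thus $\dim\fh_{0}=2d^{2}+3d+1$.
\end{remark}

\begin{remark}
A single initial law would not suffice in (a) or (b). Take $d=2$, $m=1$, $h=0$, $\rho=I$, $\sigma=\lx^{-1}(-x^{2},x^{1})$, and choose $b$ so that $A=\frac12\Delta$. If $\pi_{0}$ is rotation invariant, Zakai's equation is solved by the nonrandom measure $\pi_{0}e^{tA}$. Yet $\sigma$ is not a Killing field, so $\fe$ is infinite dimensional.
\end{remark}

\begin{remark}
Without Assumption \ref{asm}, the algebra $\fe$ can be finite dimensional while (f) fails. For the degenerate system $dx=\sin x\,dt+dy$, $h=0$, it contains $\mathfrak{sl}_{2}$. For $dx=d\hat w+x\,dy$, $h=0$, we have $[A,\Lambda]=D^{2}$. For $\rho=I$, $\sigma=0$, $h=x^{1}$, and the quadratic drift $b=x^{1}(0,-x^{3},x^{2})$, it contains $x^{2}D_{3}-x^{3}D_{2}$.
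\end{remark}

\section{Proof of Theorem \ref{alg}}\label{secalg}

By the \emph{symbol} of $Y=\sum c_{\beta}D^{\beta}$ we mean its real Weyl symbol
$$
u(x,p)=\exp(-\tfrac12D_{x}\cdot D_{p})\sum c_{\beta}(x)p^{\beta}=\sum u_{\beta}(x)p^{\beta}.
$$
Set $\lambda=(1+|x|^{2}+|p|^{2})^{1/2}$ and $\{u,v\}=D_{p}u\cdot D_{x}v-D_{x}u\cdot D_{p}v$. The difference $u_{\beta}-c_{\beta}$ is a combination of derivatives of coefficients with larger $|\beta|$. So $Y\in S^{\mu}$ if and only if $Y$ has order at most $\mu$ and the $u_{\beta}$ satisfy \eqref{class}. In that case $|D_{x}^{\alpha}D_{p}^{\beta}u|\le N\lambda^{\mu-|\beta|}$.

By Moyal's formula (Section 18.5 of \cite{Ho}), the commutator of operators with symbols $u$ and $v$ has the symbol
$$
2\sinh\big(\tfrac12(D_{p}\cdot D_{x'}-D_{x}\cdot D_{p'})\big)u(x,p)v(x',p')\big|_{x'=x,\,p'=p}.
$$
This is a finite sum, and each term other than $\{u,v\}$ contains at least three derivatives in $p$. For operators in $S^{\mu}$ and $S^{\nu}$ it therefore equals
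\begin{equation}\label{moyal}
\{u,v\}+O(\lambda^{\mu+\nu-3}).
\end{equation}

We also need the fact that, for $Y\in S$,
\begin{equation}\label{interp}
|u|\le N\lambda^{\mu}\iff Y\in B^{\mu},\qquad\text{and}\qquad B^{\mu}\subset S^{\mu+1/2}.
\end{equation}
Indeed, $u$ is a polynomial in $p$. By letting $p\to\infty$, and by using the equivalence of norms of polynomials on the ball $|p|\le\lx$, we see that $|u|\le N\lambda^{\mu}$ means that the order is at most $\mu$ and $|u_{\beta}|\le N\lx^{\mu-|\beta|}$. Since $Y\in S$, the derivatives of $u_{\beta}$ of all orders are dominated by one and the same power of $\lx$. Interpolating on unit balls between $u_{\beta}$ and its derivatives of high order gives $|D^{\alpha}u_{\beta}|\le N_{\alpha}\lx^{\mu+1/2-|\beta|}$. The same interpolation applies to the $c_{\beta}$, and \eqref{interp} follows.

\begin{lemma}\label{growth}
Let $P\in S^{2}$ be uniformly elliptic and let $Y\in B^{\mu}$. If the operators $(\ad P)^{j}Y$, $j\ge0$, span a finite-dimensional space, then they all belong to $B^{\mu}$.
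\end{lemma}

Proof. Let $H$ be the symbol of $P$ and let $\Psi_{t}$ be the flow of $\dot x=D_{p}H$, $\dot p=-D_{x}H$. By ellipticity, for large $N_{0}$ the function $W=H+N_{0}\lx^{2}$ lies between two positive multiples of $\lambda^{2}$. Furthermore,
$$
|\{H,W\}|=2N_{0}|x\cdot D_{p}H|\le NW.
$$
Hence the flow is global and $\lambda\circ\Psi_{t}\le N\lambda$ for $t\in[0,1]$.

We may assume that $Y\ne0$. Let $Y,\dots,(\ad P)^{n-1}Y$ be a basis of the space in question, and let $\bar u=(\bar u^{1},\dots,\bar u^{n})$ be the column of their symbols. These operators belong to some $S^{\nu}$ with $\nu\ge1$. By \eqref{moyal},
$$
\{H,\bar u\}=C\bar u+O(\lambda^{\nu-1}),
$$
where $C$ is a constant matrix with $(C\zeta)^{j}=\zeta^{j+1}$ for $j<n$. Integrating along the flow, we obtain
$$
\bar u\circ\Psi_{t}=e^{tC}\bar u+O(\lambda^{\nu-1}),\qquad t\in[0,1].
$$
The first coordinate of the left-hand side is $O(\lambda^{\mu})$, because $Y\in B^{\mu}$.

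The expression $\sup_{t\in[0,1]}|(e^{tC}\zeta)^{1}|$ is a norm on $\bR^{n}$, since the derivatives of $(e^{tC}\zeta)^{1}$ at $t=0$ of orders $0,\dots,n-1$ are $\zeta^{1},\dots,\zeta^{n}$. Therefore
$$
|\bar u|\le N(\lambda^{\mu}+\lambda^{\nu-1}).
$$
If $\nu\le\mu+1$, we are done by \eqref{interp}. Otherwise \eqref{interp} allows us to replace $\nu$ with $\max(\nu-1/2,\mu+1)$ and repeat the argument. This ends after finitely many steps. \qed

\medskip
The next three lemmas concern a smooth metric $a^{-1}$ on $\bR^{d}$ with $a$ bounded and uniformly positive definite. Such a metric is complete. Let $\cH=\{a^{ij}p_{i}p_{j},\cdot\,\}$ be the generator of its geodesic flow. A \emph{form of degree} $j$ is a smooth function of $(x,p)$ that is a homogeneous polynomial of degree $j$ in $p$. The operator $\cH$ raises the degree by one. A vector field $K$ is a Killing field if and only if $\cH(K\cdot p)=0$. The first lemma is a standard property of generalized Killing tensors.

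\begin{lemma}\label{type}
The forms $u$ of degree $j$ with $\cH^{n}u=0$ make up a finite-dimensional space. Such a form is zero if it vanishes for all $x$ in a nonempty open set $O$.
\end{lemma}

Proof. Along each trajectory of the geodesic flow, $u$ is a polynomial in time of degree less than $n$. For any $x$, the set of $p$ for which the trajectory from $(x,p)$ is over $O$ at time $1$ is open, and it is nonempty by completeness. For these $p$ we have $u(x,p)=0$. This gives the second assertion.

Fix $x^{*}$ and small $p_{1},\dots,p_{M}$ such that a homogeneous polynomial of degree $j$ is determined by its values at these points. Let $x_{i}$ be the point reached at time $1$ from $(x^{*},p_{i})$. For $x$ near $x^{*}$, the point $x_{i}$ is also reached from $(x,p_{i}(x))$, with $p_{i}(x)$ close to $p_{i}$. The finitely many linear conditions $\cH^{k}u(x_{i},\cdot)=0$, $k<n$, $i\le M$, imply that $u(x,p_{i}(x))=0$. Then $u$ vanishes for $x$ near $x^{*}$, and so $u=0$. \qed

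\begin{lemma}\label{point}
Let $G$ be a finite-dimensional space of forms of degree $j\ge1$ such that $\cH G=0$ and $\{G,G\}=0$. Then for $x$ in a dense open set the map $u\mapsto u(x,\cdot)$ is injective on $G$.
\end{lemma}

Proof. The kernel $G_{x}$ of this map has locally constant dimension on a dense open set. On a small ball in that set take a smooth section $x\mapsto u^{x}\in G_{x}$. Let $\gamma(t)=(x(t),p(t))$ be any trajectory of the geodesic flow starting over the ball, and put $u=u^{x(0)}$ and $\zeta=D_{x}u(\gamma(0))$.

We have $D_{p}u(\gamma(0))=0$. Differentiating $\cH u=0$ in $p$ then gives $\cH D_{p}u=-2a\zeta$ at $\gamma(0)$. Hence $D_{p}u(\gamma(t))=-2ta\zeta+o(t)$. Since $D_{p}u^{x(t)}(\gamma(t))=0$, we get
$$
0=\{u^{x(t)},u\}(\gamma(t))=-(D_{x}u^{x(t)}\cdot D_{p}u)(\gamma(t))=2t\,\zeta\cdot a\zeta+o(t).
$$
Thus $\zeta=0$.

Now differentiate the identity $u^{x}(x,p)=0$ in $x$. By what we have just shown, the derivatives of the section $u^{x}$ belong to $G_{x}$. This holds for every section, so $G_{x}$ is constant on the ball. It is zero by Lemma \ref{type}. \qed

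\medskip
The next proof uses the averaging argument for the smooth case of Newman's theorem \cite{Ne}.

\begin{lemma}\label{commute}
Bounded Killing fields commute.
\end{lemma}

Proof. Isometries preserve the finite-dimensional space $\fb$ of bounded Killing fields, together with the norm given by the supremum of the Riemannian length. Hence $\fb$ is a Lie algebra and the maps $e^{\ad K}$, $K\in\fb$, lie in a compact group. So $\fb$ has an invariant scalar product.

Suppose that $\fb$ is not abelian. Then $[\fb,\fb]$ is compact semisimple, and by Weyl's theorem it generates a compact group of isometries. This group contains a circle. Thus some nonzero $K\in\fb$ has a flow $\Phi_{s}$ of period $1$. Put $F(x)=\int_{0}^{1}\Phi_{s}(x)\,ds$. Since $|F(x)-x|\le\sup|K|$, Brouwer's theorem shows that $F$ is onto.

On the other hand, $DF(x)K(x)=\Phi_{1}(x)-x=0$, and $K\ne0$ on a dense set by Lemma \ref{type}. Hence $\det DF\equiv0$, and by Sard's theorem the range of $F$ has measure zero. This is a contradiction. \qed

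\medskip
{\bf Proof of Theorem \ref{alg}}. (i) If $P\in\fg\cap S^{2}$, then $A+\varepsilon P$ is uniformly elliptic for small $\varepsilon$. By Lemma \ref{growth}, both $\ad A$ and $\ad(A+\varepsilon P)$ preserve $\fg\cap B^{\mu}$, and hence so does $\ad P$. These $P$ generate $\fg$, so $\fg\cap B^{\mu}$ is an ideal for every $\mu$. For $\mu=2$ it contains the generators and therefore equals $\fg$.

(ii) We already know that $\fn$ is an ideal. If $Y=K^{i}D_{i}+q\in\fn$, then $[A,Y]$ has order at most one, which means that $K$ is a Killing field. It is bounded. By Lemma \ref{commute}, the commutator $\ell=[Y,Y']$ of any two elements of $\fn$ is a function. Then
$$
[A,\ell]=[[A,Y],Y']+[Y,[A,Y']]
$$
is a function as well. Its first-order part is $2a^{ij}(D_{j}\ell)D_{i}$, so $\ell$ is constant.

For functions $\ell\in\fn$, the map $\ell\mapsto aD\ell$ takes values among the first-order parts of $\fn$ and is injective modulo constants. Hence $l\le r$. Lemma \ref{point} gives $r\le d$.

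(iii) Let $G_{j}$ be the space of degree $j$ parts of the symbols of those elements of $\fg$ that have order at most $j$. Then $\dim\fg=\dim G_{0}+\dim G_{1}+\dim G_{2}$ and $\cH G_{j}\subset G_{j+1}$. There are no elements of order three, so $\{G_{2},G_{2}\}=0$ and $\cH G_{2}=0$.

Put $n=d(d+1)/2$. By Lemma \ref{point}, $\dim G_{2}\le n$. The kernel of $\cH:G_{1}\to G_{2}$ consists of Killing fields, and so has dimension at most $n$. The kernel of $\cH^{2}:G_{0}\to G_{2}$ consists of functions with parallel gradient, and so has dimension at most $d+1$. Altogether
$$
\dim\fg\le n+2n+(n+d+1)=2d^{2}+3d+1.
$$
In the case of equality the last kernel has dimension $d+1$. Its elements have bounded gradients and thus lie in $\fn$. So $l=d$.

(iv) Let $1,\ell_{1},\dots,\ell_{l}$ be a basis of the functions in $\fn$. For the first-order parts $K$ of $\fn$, the functions $K\ell_{i}$ are constants. No nonzero combination $\ell$ of the $\ell_{i}$ is annihilated by all these $K$, as the choice $K=aD\ell$ shows. So there is a basis $K_{1},\dots,K_{r}$ with $K_{j}\ell_{i}=\delta_{ij}$.

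By Lemma \ref{point} the $K_{j}$ are pointwise independent on a dense open set. Near a point of this set choose coordinates with $K_{j}=\partial/\partial\xi^{j}$. Then $\ell_{i}-\xi^{i}$ depends only on $\eta$, and we may take $\xi^{i}=\ell_{i}$ for $i\le l$. Choose $Y_{k}=K_{k}+q_{k}\in\fn$. The quantities $\omega_{jk}=K_{j}q_{k}-K_{k}q_{j}$ are constant. By Poincar\'e's lemma, $q_{k}=\frac12\omega_{jk}\xi^{j}+K_{k}\chi$ for some $\chi$. Conjugation by $e^{\chi}$ gives \eqref{normal}.

Let $W=\operatorname{span}(\xi^{i},\partial/\partial\xi^{i})$, on which the commutator is a symplectic form, and let $W_{0}=\fn\cap W$. Take $P\in\fg$. The bilinear form $[[P,Y],Y']$ on $W_{0}\times W$ is symmetric on $W_{0}\times W_{0}$ by Jacobi's identity. It therefore extends to a symmetric form on $W$. The constant term of $[P,Y]$ extends to a linear form on $W$. Every such pair of forms is produced in the same way by a quadratic operator $Q$. Then $P-Q$ commutes with $\fn$.

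Finally let $l=d$. The gradients of the $\ell_{i}$ are Killing fields, hence parallel, and we may take them orthonormal. The map $x\mapsto(\ell_{1},\dots,\ell_{d})$ is then a local isometry from a complete manifold to Euclidean space. So it is a covering, and hence a diffeomorphism. The construction above is now global, and $\fn$ becomes the space of all affine operators. Since $[P,\fn]\subset\fn$, all first derivatives of the symbol of $P\in\fg$ are affine functions. Thus $P$ is quadratic. \qed

\section{Proof of Theorem \ref{rank}}\label{secrank}

We work under $\sQ$. It is convenient to add one more independent Wiener process $w^{m+1}$ and to set
$$
w^{0}_{t}=t,\quad w^{k}=y^{k}-y^{k}_{0}\quad(1\le k\le m),\qquad X_{0}=A-\tfrac12,\quad X_{m+1}=1.
$$
For $\phi\in C_{0}^{\infty}(\bR^{d+m})$ let $\mu_{t}(\phi)=\exp(w^{m+1}_{t}-t/2)\,\bar\pi_{t}(\phi(\cdot,y_{t}))$. Apply It\^o's formula to $Z_{t}\phi(z_{t})$ and integrate out $(x_{0},\hat w)$. This gives Zakai's equation in the form
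\begin{equation}\label{zakai}
d\mu_{t}(\phi)=\mu_{t}\big((X_{0}+\tfrac12X_{k}X_{k})\phi\big)\,dt+\mu_{t}(X_{k}\phi)\,dw^{k}_{t}.
\end{equation}
In this section $k$ runs from $1$ to $m+1$. We denote by $\mathbf{D}$ the Malliavin derivative and by $\|\cdot\|_{1,2}$ the norm of $\mathbb{D}^{1,2}$; see \cite{Nu}.

\begin{lemma}\label{mall}
There is $t_{0}>0$ such that $EZ_{t_{0}}^{4}<\infty$ and $\sup_{t\le t_{0}}\|\mu_{t}(\phi)\|_{1,2}<\infty$ for every $\phi\in C_{0}^{\infty}(\bR^{d+m})$.
\end{lemma}

Proof. Integrating out $\hat w$ does not increase the norm, and $\pi_{0}\in\cP$. So it suffices to bound $EZ_{t}^{4}$ and $\|Z_{t}\phi(z_{t})\|_{1,2}$ by $Ne^{|x_{0}|^{2}}$ for nonrandom $x_{0}$.

First let $b$ and $h$ have compact support. The constants below will depend on these functions only through the bounds in Assumption \ref{asm}. By \eqref{tail}, if $t_{0}$ is small, then for $t\le t_{0}$
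$$
EZ_{t}^{4}\le\Big(E\exp\Big(28\int_{0}^{t}|h(z_{s})|^{2}\,ds\Big)\Big)^{1/2}\le Ne^{|x_{0}|^{2}/2}.
$$
The process $J_{s}=\mathbf{D}_{r}z_{s}$, $s\ge r$, solves a linear equation with bounded initial value and bounded diffusion coefficients. Its drift coefficient is at most $N_{1}(1+|z_{s}|)$. By It\^o's formula, all moments of $|J_{s}|\exp(-N_{1}\int_{r}^{s}(1+|z_{u}|)\,du)$ are bounded. By \eqref{tail}, each moment of $J_{s}$ is then at most $Ne^{N|x_{0}|}$. The same bound follows for the moments of $\mathbf{D}_{r}\phi(z_{t})$ and $\mathbf{D}_{r}\log Z_{t}$. H\"older's inequality now gives the required estimate.

In the general case multiply $b$ and $h$ by cut-off functions $\zeta(z/R)$. The bounds in Assumption \ref{asm} are uniform in $R\ge1$. As $R\to\infty$, the variables $Z_{t}\phi(z_{t})$ converge in probability and stay bounded in $L_{4}$ and in $\mathbb{D}^{1,2}$. So the estimate passes to the limit by weak compactness. \qed

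\medskip
For a word $\alpha=(\alpha_{1},\dots,\alpha_{n})$ in the letters $0,\dots,m+1$, define the iterated Stratonovich integrals by $I_{\emptyset}=1$ and $I_{\alpha j}(s)=\int_{0}^{s}I_{\alpha}\circ dw^{j}$. Let $\|\alpha\|$ be the length of $\alpha$ plus the number of zeros in it. Put $\ad_{\alpha}=\ad X_{\alpha_{1}}\cdots\ad X_{\alpha_{n}}$.

\begin{lemma}\label{indep}
Almost surely the functions $I_{\alpha}$ are linearly independent on $[0,1]$.
\end{lemma}

Proof. Choose a sequence of partitions along which, almost surely and for all $\alpha,j,k$, the quadratic covariation of $I_{\alpha j}$ and $w^{k}$ exists and equals $\delta_{jk}\int I_{\alpha}\,ds$. Fix such a path and suppose that a finite sum $\sum c_{\alpha}I_{\alpha}$ vanishes identically. We use induction on the maximal length of the words.

Setting $s=0$ gives $c_{\emptyset}=0$. Taking the covariation with $w^{k}$ gives $\sum_{\alpha}c_{\alpha k}I_{\alpha}=0$, so $c_{\alpha k}=0$ for $k\ge1$. Differentiating what remains gives $\sum_{\alpha}c_{\alpha0}I_{\alpha}=0$, so $c_{\alpha0}=0$. \qed

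\medskip
{\bf Proof of Theorem \ref{rank}}. Let $\mathcal I$ be the span of all $\ad_{\alpha}X_{k}$. It equals $\operatorname{span}(1,X_{1},\dots,X_{m})+[\cE,\cE]$. Since $\mu_{0}=\pi_{0}\otimes\delta_{y_{0}}$, we have $\dim\mu_{0}\mathcal I=m+\dim\pi_{0}\fh_{y_{0}}$. Take an integer $n\le\dim\mu_{0}\mathcal I$. Choose $\phi_{1},\dots,\phi_{n}\in C_{0}^{\infty}(\bR^{d+m})$ such that, for $c\in\bR^{n}$,
\begin{equation}\label{choice}
\mu_{0}(Yc^{i}\phi_{i})=0\ \text{ for all }Y\in\mathcal I\quad\Longrightarrow\quad c=0.
\end{equation}

By Brownian scaling we realize $F^{\varepsilon}=(\mu_{\varepsilon^{2}}(\phi_{i}))_{i\le n}$, for all small $\varepsilon$, on one Wiener space over $[0,1]$. Let $\gamma^{\varepsilon}$ be its Malliavin matrix. We claim that
\begin{equation}\label{claim}
\sQ(\det\gamma^{\varepsilon}=0)\to0\quad\text{as }\varepsilon\to0.
\end{equation}

Iterate \eqref{zakai}. The remainders are iterated It\^o integrals of processes $\mu_{\varepsilon^{2}s}(\psi)$ with $\psi\in C_{0}^{\infty}$, multiplied by high powers of $\varepsilon$. These integrals are bounded in $\mathbb{D}^{1,2}$ by Lemma \ref{mall}. Hence $F^{\varepsilon}_{i}$ has in $\mathbb{D}^{1,2}$ the asymptotic expansion $\hat F_{i}=\mu_{0}(\Sigma_{1}\phi_{i})$, where $\Sigma_{s}$ is the formal power series in $\varepsilon$ defined by
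$$
d\Sigma_{s}=\Sigma_{s}(\varepsilon^{2}X_{0}\,ds+\varepsilon X_{k}\circ dw^{k}_{s}),\qquad\Sigma_{0}=1.
$$
Modulo any power of $\varepsilon$ this is a finite-dimensional linear equation. So $\mathbf{D}^{k}_{s}\Sigma_{1}=\varepsilon\Sigma_{s}X_{k}\Sigma_{s}^{-1}\Sigma_{1}$. Expanding $\Sigma_{s}X_{k}\Sigma_{s}^{-1}$ by the chain rule, we find
\begin{equation}\label{DF}
\mathbf{D}^{k}_{s}\hat F_{i}=\sum_{\alpha}\varepsilon^{1+\|\alpha\|}I_{\alpha}(s)\,\mu_{0}\big((\ad_{\alpha}X_{k})\Sigma_{1}\phi_{i}\big).
\end{equation}
Let $\hat\gamma_{ij}=\int_{0}^{1}\mathbf{D}^{k}_{s}\hat F_{i}\,\mathbf{D}^{k}_{s}\hat F_{j}\,ds$ and write $\det\hat\gamma=\sum_{j}\varepsilon^{j}\Delta_{j}$.

Suppose that all $\Delta_{j}$ vanish on a path for which Lemma \ref{indep} holds. Then there is a vector $c(\varepsilon)$ of formal power series with $c(0)\ne0$ and $\hat\gamma c=0$. Consequently $\sum_{k}\int_{0}^{1}(c^{i}\mathbf{D}^{k}_{s}\hat F_{i})^{2}\,ds=0$. Looking at the lowest power of $\varepsilon$, we conclude that $c^{i}\mathbf{D}^{k}_{s}\hat F_{i}\equiv0$. Each power of $\varepsilon$ in \eqref{DF} involves only finitely many $I_{\alpha}$. So Lemma \ref{indep} yields
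$$
\mu_{0}\big((\ad_{\alpha}X_{k})\Sigma_{1}c^{i}\phi_{i}\big)=0\quad\text{for all }\alpha,k.
$$
The constant term of this series contradicts \eqref{choice}. Thus almost surely some $\Delta_{j}$ is not zero.

For each $M$, the variables $\varepsilon^{-M-1}(\det\gamma^{\varepsilon}-\sum_{j\le M}\varepsilon^{j}\Delta_{j})$ are bounded in probability. Hence
$$
\limsup_{\varepsilon\to0}\sQ(\det\gamma^{\varepsilon}=0)\le\sQ(\Delta_{0}=\dots=\Delta_{M}=0).
$$
Letting $M\to\infty$ proves \eqref{claim}.

We now use the theorem of Bouleau and Hirsch \cite{BH}: if $F\in(\mathbb{D}^{1,2})^{n}$ has Malliavin matrix $\gamma$, then $\sQ(F\in E,\det\gamma>0)=0$ for every Borel set $E\subset\bR^{n}$ of Lebesgue measure zero.

Let $\Gamma$ have Hausdorff dimension less than $n-1$, and let $t=\varepsilon^{2}$. On the event $(y_{t},\pi_{t})\in\Gamma$, the vector $F^{\varepsilon}$ lies in the image of $\bR\times\Gamma$ under the locally Lipschitz map $(s,y,\pi)\mapsto(s\pi(\phi_{i}(\cdot,y)))_{i\le n}$. This image has measure zero. Therefore
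$$
\sP\big((y_{t},\pi_{t})\in\Gamma\big)^{2}\le EZ_{t_{0}}^{2}\cdot\sQ(\det\gamma^{\varepsilon}=0),
$$
which tends to zero uniformly in $\Gamma$. So $m+\sd\ge n-1$, and the first assertion follows.

The space $\fh_{y}$ has at most countable dimension. For the second assertion it is therefore enough to take a finite-dimensional $\fv\subset\fh_{y}$ and show that $Y\mapsto\pi_{0}Y$ is injective on $\fv$ for $\pi_{0}$ in a dense open subset of $\cD$. Openness is clear.

For density we use a standard argument on locally linearly dependent operators, which goes back to Amitsur. Choose $f\in C_{0}^{\infty}$ that maximizes the rank of $Y\mapsto Y^{*}f$ on $\fv$. If $Y^{*}f=0$, then $Y^{*}g\in\fv^{*}f$ for all $g\in C_{0}^{\infty}$, since otherwise $f+\varepsilon g$ would give a larger rank. A differential operator of finite rank is zero, so $Y=0$.

Hence, for a basis $Y_{i}$ of $\fv$ and suitable test functions $\psi_{j}$, the homogeneous polynomial $\pi\mapsto\det(\pi(Y_{i}\psi_{j}))$ does not vanish at $f$. It then cannot vanish at all $sf_{+}+tf_{-}$ with $s,t>0$. So it is nonzero at some $\pi^{*}\in\cD$. On the segment joining any $\pi_{0}\in\cD$ to $\pi^{*}$ it has only finitely many zeros, which proves density. \qed

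\section{Proof of Theorem \ref{rigid}}\label{secfilter}

The following lemma takes the place of a uniqueness theorem for Zakai's equation. From now on $k$ runs from $1$ to $m$ in $X_{k}$ and $y^{k}$.

\begin{lemma}\label{dual}
Let $\sD_{0},\dots,\sD_{m}$ be vector fields in a finite-dimensional variable $\eta$ that are smooth in $(y,\eta)$ on an open set $O$. Let $d\eta_{s}=\sD_{0}\,ds+\sD_{k}\circ dy^{k}_{s}$ with nonrandom $(y_{0},\eta_{0})\in O$. Let $F(s,y,\eta,x)$ be smooth on $[0,t]\times O\times\bR^{d}$, with $|F|\le Ne^{N|x|}$ locally uniformly in $(y,\eta)$. Suppose that
$$
(\partial_{s}+A+\sD_{0})F=0,\qquad(X_{k}+\sD_{k})F=0.
$$
Then $\bar\pi_{t}(F(t,y_{t},\eta_{t},\cdot))=\pi_{0}(F(0,y_{0},\eta_{0},\cdot))$ almost surely on the event that $(y_{s},\eta_{s})$ stays in $O$ for $s\le t$.
\end{lemma}

Proof. Put $M_{s}=Z_{s}F(s,y_{s},\eta_{s},x_{s})$. By It\^o's formula,
\begin{multline*}
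Z_{s}^{-1}dM_{s}=\big(\partial_{s}+A+\sD_{0}+\tfrac12(X_{k}+\sD_{k})(X_{k}+\sD_{k})\big)F\,ds\\
+(X_{k}+\sD_{k})F\,dy^{k}_{s}+\rho^{ij}D_{i}F\,d\hat w^{j}_{s}.
\end{multline*}
Only the last term is nonzero. Let $\theta$ be the minimum of $t$ and the exit time of $(y,\eta)$ from a relatively compact open subset of $O$. Let $\theta_{R}$ be the minimum of $\theta$ and the first time that $|x_{s}|\ge R$. Then $M_{\theta_{R}}-M_{0}$ is a square integrable integral with respect to $\hat w$. Its conditional expectation under $\sQ$ given the path $y$ is therefore zero.

With $x^{*}=\sup_{s\le t}|x_{s}|$, estimate \eqref{tail} gives
$$
E_{\sQ}|M_{\theta}-M_{\theta_{R}}|\le NE_{\sP}\,e^{Nx^{*}}I_{x^{*}\ge R}\to0\quad\text{as }R\to\infty.
$$
So $M_{\theta}$ and $M_{0}$ have the same conditional expectation. It remains to exhaust $O$. \qed

\medskip
Let $\fg$ be as in Theorem \ref{alg}, equipped with any norm, and let $G$ be a Lie group with Lie algebra $\fg$. Let $\cC$ be the set of all $\exp P$ with $P\in\fg$ uniformly elliptic and $|P|<\varepsilon_{0}$. Since $\fg\subset B^{2}$, this set is open in $G$ for small $\varepsilon_{0}$.

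\begin{lemma}\label{rep}
If $\varepsilon_{0}$ is small, the positivity preserving operators $T(\exp P)=e^{P}$, $\exp P\in\cC$, are well defined on $C_{0}^{\infty}$ and have the following properties.

(i) We have $|e^{P}\phi-\phi|\le N(\phi)|P|e^{-|x|^{2}}$. If $|\phi|\le e^{\lx^{2}/2}$, then $|e^{P}\phi|\le e^{\lx^{2}}$.

(ii) The function $T(g)\phi(x)$ is smooth on $\cC\times\bR^{d}$, and for $Y\in\fg$
$$
\frac{d}{d\varepsilon}\Big|_{0}T(\exp(\varepsilon Y)g)\phi=YT(g)\phi,\qquad
\frac{d}{d\varepsilon}\Big|_{0}T(g\exp(\varepsilon Y))\phi=T(g)Y\phi.
$$
\end{lemma}

Proof. Put $W^{\kappa}=\exp((\kappa+s/2)\lx^{2})$ for $s\in[0,1]$ and $\kappa\in[-3,1/2]$. Since $\fg\subset B^{2}$, for small $\varepsilon_{0}$ we have $(\partial_{s}-P)W^{\kappa}\ge W^{\kappa}/4$. Let $\kappa<0$, and let $v$ be a function with $v=O(W^{\kappa})$ and $v_{0}=0$. Comparison with $4cW^{\kappa}+\varepsilon W^{0}$ on large balls shows that
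\begin{equation}\label{max}
|(\partial_{s}-P)v|\le cW^{\kappa}\quad\Longrightarrow\quad|v|\le4cW^{\kappa}.
\end{equation}

Define $v^{P}_{s}=e^{sP}\phi$ as the limit of the solutions of the Dirichlet problems in expanding balls. The barriers give $|v^{P}|\le NW^{-3}$ and the second assertion in (i). The first one follows from \eqref{max} applied to $v^{P}-\phi$.

The coefficients of $P$ and their derivatives grow polynomially. So interior parabolic estimates, applied in cylinders whose size is a negative power of $\lx$, give $|D^{\alpha}v^{P}|\le N_{\alpha}W^{-2}$. This holds locally uniformly in $\exp P\in\cC$.

For $Y\in\fg$ let $Y_{s}=\int_{0}^{s}e^{r\ad P}Y\,dr$. Then $(\partial_{s}-P)Y_{s}v^{P}=Yv^{P}$. Hence, for small $Y$, the function $R=v^{P+Y}-v^{P}-Y_{s}v^{P}$ satisfies
$$
(\partial_{s}-P-Y)R=YY_{s}v^{P},\qquad R_{0}=0.
$$
By \eqref{max}, $|R|\le N|Y|^{2}W^{-1}$. By interpolation, every derivative of $R$ in $x$ is locally $o(|Y|)$. Thus $P\mapsto e^{P}\phi$ is differentiable with values in $C^{\infty}$, and its derivative in the direction $Y$ is $Y_{1}e^{P}\phi$. Iterating this formula gives smoothness.

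In $G$ we have $\exp(P+Y)=\exp(Y_{1}+O(|Y|^{2}))\exp P$, and the first formula in (ii) follows. The second follows from the first and the identity $(e^{s\ad P}Y)e^{sP}\phi=e^{sP}Y\phi$. This identity holds by \eqref{max}, since both sides solve the same Cauchy problem. \qed

\medskip
{\bf Proof of Theorem \ref{rigid}}. We may take $y_{0}=0$. By Remark \ref{gen}, Theorem \ref{alg} applies to $\fg=\fg_{0}$. We first move all the operators into $\fg$ by passing to the radial gauge. Let $\dot\zeta_{s}=\sigma(\zeta_{s},sy)y$, $\zeta_{0}=x$, and set
$$
U_{y}\phi(x)=\phi(\zeta_{1})\exp\int_{0}^{1}y^{k}h^{k}(\zeta_{s},sy)\,ds.
$$
Then $\frac{d}{ds}U_{sy}=U_{sy}y^{k}\Lambda^{k}(sy)$. The map $x\mapsto\zeta_{1}$ is at a bounded distance from the identity, and it and its inverse have bounded derivatives. The exponent and its derivatives grow at most linearly. Hence conjugation by $U_{y}$ preserves $S^{1}$.

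Write $\tilde Y=UYU^{-1}$ for $Y\in\cE$, and $\tilde X_{k}=\partial_{k}+\hat\Lambda^{k}$. The equation for $U$ says that $y^{k}\hat\Lambda^{k}(y)=0$.

Since $0$ is regular, there are $Y_{1},\dots,Y_{n}\in\bR+\bR A+[\cE,\cE]$ that give a basis of $\fg_{y}$ for $y$ in a ball about $0$. There $[X_{k},Y_{i}]=c_{ki}^{j}(y)Y_{j}$ with smooth $c_{ki}^{j}$. Consequently
$$
\frac{d}{ds}\tilde Y_{i}(sy)=y^{k}c_{ki}^{j}(sy)\tilde Y_{j}(sy).
$$
This linear system shows that $\tilde Y_{i}(y)\in\fg$. In particular $\tilde A(y)\in\fg$ and $[\tilde X_{j},\tilde X_{k}](y)\in\fg\cap S^{1}\subset\fn$. From $y^{j}\hat\Lambda^{j}=0$ we get $y^{j}[\tilde X_{j},\tilde X_{k}]=y^{j}\partial_{j}\hat\Lambda^{k}+\hat\Lambda^{k}$. So
$$
\hat\Lambda^{k}(y)=\int_{0}^{1}sy^{j}[\tilde X_{j},\tilde X_{k}](sy)\,ds\in\fn.
$$

(i) On $G$ solve
$$
dg_{t}=g_{t}\big(\tilde A(y_{t})\,dt+\hat\Lambda^{k}(y_{t})\circ dy^{k}_{t}\big),\qquad
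dq_{t}=q_{t}\hat\Lambda^{k}(y_{t})\circ dy^{k}_{t},
$$
starting from the identity. The process $q_{t}$ lives in the Lie subgroup with algebra $\fn$. Let $\tau$ be the exit time of $(t,y_{t},q_{t})$ from a small neighborhood of its starting point. We claim that
\begin{equation}\label{cone}
g_{s}^{-1}g_{t}\in\cC\quad\text{for }0\le s<t<\tau.
\end{equation}

Indeed, $g_{s}^{-1}g_{t}=\gamma_{t}q_{s}^{-1}q_{t}$, where $\gamma_{s}$ is the identity and $\dot\gamma_{t}=\gamma_{t}\operatorname{Ad}(q_{s}^{-1}q_{t})\tilde A(y_{t})$. Thus $X:=\log\gamma_{t}=(t-s)(A(0)+o(1))$, where $o(1)$ tends to zero with the size of the neighborhood. Also $K:=\log(q_{s}^{-1}q_{t})$ is a small element of $\fn$. We have
$$
\log(\exp X\exp K)=K+X+O\big(|X|(|X|+|K|)\big).
$$
Here $K$ has order at most one and $\fg\subset B^{2}$. So the matrix of leading coefficients of $\log(g_{s}^{-1}g_{t})$ is $(t-s)(a(x,0)+o(1))$, uniformly in $x$. This proves \eqref{cone}.

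For $g^{*}\in\cC$ consider $F=U_{y}^{-1}T(g^{-1}g^{*})\phi$ on the set of $(y,g)$ with $y$ in our ball and $g^{-1}g^{*}\in\cC$. By Lemma \ref{rep}, it satisfies the assumptions of Lemma \ref{dual} with $\eta=g$. Hence
\begin{equation}\label{star}
\bar\pi_{t}\big(U_{y_{t}}^{-1}T(g_{t}^{-1}g^{*})\phi\big)=\pi_{0}(T(g^{*})\phi)
\end{equation}
almost surely on the event that $t<\tau$ and $g_{s}^{-1}g^{*}\in\cC$ for all $s\le t$. We use this simultaneously for countable dense sets of $g^{*}$ and $\phi$.

If $t<t'<\tau$, then by \eqref{cone} and compactness, all $g^{*}$ close to $g_{t'}$ are admissible. Let $g^{*}\to g_{t'}$ in \eqref{star}, and then let $t'\downarrow t$. Lemma \ref{rep} (i) gives $\bar\pi_{t}(U_{y_{t}}^{-1}\phi)=\pi_{0}(T(g_{t})\phi)$. Both sides are Radon measures in $\phi$, so \eqref{local} holds with $P_{t}=\log g_{t}$.

By Lemma \ref{rep} (i), the measures $\nu_{g}=\pi_{0}T(g)$ integrate $e^{|x|^{2}/2}$ with a bound independent of $g$. By Lemma \ref{rep} (ii), the first derivatives of $\nu_{g}(U_{y}\phi)$ in $(g,y)$ are $\nu_{g}(YU_{y}\phi)$ and $\nu_{g}(\partial_{k}U_{y}\phi)$. They are locally bounded by $N\|\phi\|_{C^{2}}$. So the normalized measure is a locally Lipschitz function of $(y,P)$. It does not change when a constant is added to $P$. Since $\sP(t<\tau)\to1$ as $t\downarrow0$, we get $\sd\le\dim\fg-1$.

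(ii) If $\sd=2d^{2}+3d$, then part (i) and Theorem \ref{alg} (iii) give $l=d$. Whenever $l=d$, we compose the conjugation by $U_{y}$ with the global change from Theorem \ref{alg} (iv). Then $\tilde A(y)\in\fg$ becomes quadratic and $\hat\Lambda^{k}(y)\in\fn$ becomes affine. \qed

\section{Proof of Theorems \ref{main} and \ref{auto}}\label{secend}

{\bf Proof of Theorem \ref{main}}. We first show that (a) and (b) each imply $\dim\fh_{y}<\infty$ for $y$ in the corresponding dense set. For (b) this is immediate from Theorem \ref{rank}.

In case (a), that theorem gives an integer $n$ with $\dim\delta_{x}\fh_{y}\le n$ for all $x$. Define the spaces of forms $G_{j}$ for $\fh_{y}$ as in Section \ref{secalg}, so that $\cH G_{j}\subset G_{j+1}$. Operators having different orders at $x$ give linearly independent distributions $\delta_{x}Y$. Hence at any point $x$ at most $n$ of the spaces $G_{j}$ are nonzero.

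Let $u\in G_{j}$ and suppose that $\cH^{n}u(x,\cdot)\ne0$ for $x$ in a nonempty open set. Then $\cH^{n-1}u(x,\cdot)\ne0$ on a smaller open set, and so on down to $u$. We obtain $n+1$ forms of different degrees that are nonzero at one point, which is impossible. Thus $\cH^{n}G_{j}=0$.

By Lemma \ref{type}, each $G_{j}$ is finite dimensional, and each nonzero element of it is nonzero on a dense open set of $x$. So at most $n$ of the spaces $G_{j}$ are nonzero, and $\dim\fh_{y}<\infty$.

Theorem \ref{alg} and Remark \ref{gen} now give $\dim\fg_{y}\le2d^{2}+3d+1$ on a dense set. By lower semicontinuity this holds for all $y$, which is (c). The same theorem shows that (c) implies (d). A bounded, integer-valued, lower semicontinuous function is locally constant on a dense open set. So (d) implies (e) by Theorem \ref{rigid} (i). Finally, (e) implies (a) and, by Baire's theorem, (b). \qed

\medskip
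{\bf Proof of Theorem \ref{auto}}. Clearly (f) implies (c). If (c) holds, Theorem \ref{alg} applies to $\fe$. The ideal $\fn=\fe\cap B^{1}$ contains $1$ and the $\Lambda^{k}$, so $\fe=\fn\oplus\bR A$. Also $\dim\fn=r+l+1\le2d+1$. This gives (f).

Assume (f). The zeroth-order coefficient of $A$ is $-\frac12(|h|^{2}+\sigma^{ik}D_{i}h^{k})\le N\lx$. The diffusion generated by the rest of $A$ satisfies an estimate like \eqref{tail}. Therefore $p_{t}$ has all exponential moments. For $\phi\in C_{0}^{\infty}$, the Feynman-Kac formula defines a solution $v_{s}=e^{(t-s)A}\phi$ of $(\partial_{s}+A)v=0$ with $|v|\le Ne^{N|x|}$. It is smooth by parabolic regularity.

Since $[\fn,\fn]\subset\bR$ and $[A,\fn]\subset\fn$, the commutator series terminate. For $Y,Y'\in\fn$ they give
$$
\frac{d}{d\varepsilon}\Big|_{0}e^{-Y-\varepsilon Y'}=\big(-Y'+\tfrac12[Y,Y']\big)e^{-Y},
$$
$$
[A,e^{-Y}]=\big(-[A,Y]+\tfrac12[Y,[A,Y]]\big)e^{-Y}.
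$$
Equation \eqref{KB} has the same It\^o and Stratonovich forms. Its vector fields on $\fn$ are $\sD_{k}=\Lambda^{k}+\frac12[Y,\Lambda^{k}]$ and $\sD_{0}=-[A,Y]$. By the two formulas above, the derivatives of $e^{-Y}$ along them are $-\Lambda^{k}e^{-Y}$ and $-[A,e^{-Y}]$.

So $F=e^{-Y}v_{s}$ satisfies the assumptions of Lemma \ref{dual} with $\eta=Y$ and $O=\bR^{m}\times\fn$. We obtain $\bar\pi_{t}(e^{-Y_{t}}\phi)=p_{t}(\phi)$ almost surely, first for countably many $\phi$ and then for all of them. This is \eqref{global}.

Finally, \eqref{KB} shows that $Y_{t}-\Lambda^{k}(y^{k}_{t}-y^{k}_{0})\in\fh\subset\fn$. The measure $\phi\mapsto p_{t}(e^{Y}\phi)/p_{t}(e^{Y}1)$ is a locally Lipschitz function of $Y\in\fn/\bR$, because $p_{t}$ has exponential moments. Hence $\sd\le\dim\fh-1\le2d$. Theorem \ref{rank} gives $\sd\ge\dim\fh-1$ on a residual subset of $\cD$. \qed

\end{document}
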